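\documentclass[10pt]{amsart}

\calclayout

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Op}{\mathcal{O}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\SL}{\mathfrak{Sl}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Bor}{\mathrm{Bor}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\MblLoc}{\mathrm{MblLoc}}
\newcommand{\MeasLoc}{\mathrm{MeasLoc}_{glob}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\up}{{\uparrow}}

\allowdisplaybreaks

\begin{document}
\title{Measure theory on arbitrary Locales}
\author{Claude}
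\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every measure on every locale $L$ extends to the locale of sublocales $\SL(L)$, invariantly under measure-preserving isomorphisms, and we determine exactly when the extension is unique and functorial. This is the case for all locally finite measures, which removes the Hausdorff and Radon hypotheses from a theorem of Lehner. The main tool is a universal measurable locale $L^\mu$ attached to a locally finite measure $\mu$. As an application we prove that the inclusion of measurable locales into locales has a right adjoint $L \mapsto L_{\Bor}$, answering a question of Lehner. We furthermore show that $L^\mu$ is a sublocale of $\SL^2(L)$, that $L_{\Bor}$ is a sublocale of $\SL^3(L)$, and that both exponents are optimal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To pass from the measure of open sets to the measure of more general subsets, one traditionally pays with a topological hypothesis, such as regularity, local compactness or approximation by compact sets. In point-free topology subsets are replaced by sublocales, and the known extension theorems carry hypotheses of the same kind. The purpose of this article is to find out which of them are needed. Given a measure on a locale $L$, one would like the following:
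\begin{enumerate}
\item The measure should extend to all sublocales of $L$, and the extension should be determined by the values on opens.
\item A map that preserves the measure of opens should preserve the measure of sublocales.
\item There should be an associated measure algebra, characterized by a universal property and visible in terms of sublocales.
\item The measure algebras of all measures on $L$ should fit together into one object that depends functorially on $L$.
\end{enumerate}

We follow the terminology of \cite{Leh25}. A \emph{measure} on a locale $L$ is a monotone function $\mu : \Op(L) \rightarrow [0,\infty]$ on its frame of opens that preserves directed suprema and satisfies $\mu(0) = 0$ and $\mu(U) + \mu(V) = \mu(U \vee V) + \mu(U \wedge V)$. It is \emph{locally finite} if the opens of finite measure cover $L$. The sublocales of $L$ form a coframe $\Sl(L)$, and the frame $\Sl(L)^{op}$ defines the \emph{locale of sublocales} $\SL(L)$, which comes with a natural map $\can : \SL(L) \rightarrow L$. An \emph{extension} of $\mu$ is a measure on $\SL(L)$ whose pushforward along $\can$ is $\mu$. A locale is \emph{measurable} if it is Boolean and admits a locally finite faithful measure. By a theorem of Pavlov \cite{Pav22}, measurable locales are dual to commutative von Neumann algebras.

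Measures on all sublocales were first constructed by Leroy \cite{Ler13} for regular locales and by Simpson \cite{Sim12} for fitted $\sigma$-locales, in both cases as outer measures. Lehner \cite[Theorem 1.7, Corollary 1.8]{Leh25} constructed an extension to $\SL(X)$ for a Hausdorff space $X$ with a Radon measure, or more generally a Radon valuation, and proved that it is functorial. For regular contents on Hausdorff spaces he also showed that the measure algebra is a sublocale of $\SL(X)$, a variant of a theorem of Leroy, and that it has a universal property which had been suggested by Henry \cite[Theorems 1.12 and 1.13]{Leh25}. To our knowledge these are the most general results available on points (1) to (3). Point (4) is left open in \cite[Remark 6.7]{Leh25}.

It turns out that for (1) and (2) no hypothesis on $L$ is needed, and that the necessary hypothesis on $\mu$ can be named exactly. If $Z$ is the closed complement of an open $F$, let $\infty_Z$ be the measure with value $0$ on the opens $U \leq F$ and value $\infty$ on all others.

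\begin{definition}[See Definition \ref{deftame}]
A measure $\mu$ on $L$ is \emph{tame} if $\mu = \mu_0 + \infty_Z$ for a locally finite measure $\mu_0$ and a closed Boolean sublocale $Z$.
\end{definition}

Taking $Z$ empty, we see that all locally finite measures are tame. Write $\MeasLoc$ for the category of locales equipped with measures and measure-preserving maps. The following is our main result.

\begin{theorem}[See Theorems \ref{extensiontheorem} and \ref{functoriality}] \label{intromain}
Let $L$ be any locale and $\mu$ any measure on $L$.
\begin{enumerate}
\item There is a largest extension of $\mu$ to $\SL(L)$. It is invariant under all measure-preserving automorphisms of $L$.
\item The extension of $\mu$ is unique iff $\mu$ is tame.
\item The functor $\SL$ lifts uniquely to a functor $(L,\mu) \mapsto (\SL(L), \tilde\mu)$ on the full subcategory of $\MeasLoc$ given by tame measures, such that $\can$ is measure-preserving. There is no such lift on any larger full subcategory.
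\end{enumerate}
\end{theorem}

The proof goes through point (3). A \emph{model} of $(L,\mu)$ is a Boolean locale $B$ with a locally finite faithful measure and a measure-preserving map $B \rightarrow L$. For a probability measure this is an $L$-valued random variable with distribution $\mu$.

\begin{theorem}[See Theorems \ref{universalmodel} and \ref{universalrange}]
Every locally finite measure $\mu$ on a locale $L$ has a terminal model $p_\mu : L^\mu \rightarrow L$. A measure on a topological space has a terminal model only if it is locally finite.
\end{theorem}

For a Radon measure, $L^\mu$ is the classical measure algebra, which Lehner presents by a site of compact sets. In general the sublocales of finite measure take the place of the compact sets (Proposition \ref{sitepresentation}). Letting $\mu$ vary, we obtain the right adjoint whose existence and description are asked for in \cite[Remark 6.7]{Leh25}.

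\begin{theorem}[See Theorem \ref{boreladjunction} and Corollary \ref{borelmeasures}]
The inclusion $\MblLoc \hookrightarrow \Loc$ of measurable locales has a right adjoint $L \mapsto L_{\Bor}$. The locale $L_{\Bor}$ is the directed union of the open sublocales $L^\mu$ for $\mu$ finite, and it has the same points and the same finite measures as $L$.
\end{theorem}

In contrast with the results so far, the embedding theorem of Leroy and Lehner does \emph{not} hold for all locales. It can be repaired by iterating $\SL$. Although the tower of iterates need not stabilize, see \cite[II.2]{Joh82} and \cite{Wil94}, three steps are always enough for measure theory.

\begin{theorem}[See Theorems \ref{embeddingtheorem} and \ref{sharpness}]
For every locale $L$ and every locally finite measure $\mu$ on $L$, the canonical maps
$$ L^\mu \rightarrow \SL^2(L) \quad \text{ and } \quad L_{\Bor} \rightarrow \SL^3(L)$$
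are embeddings. If $L$ is fit, for example regular, the exponents can be replaced by $1$ and $2$. None of these four exponents can be lowered.
\end{theorem}

\begin{remark}
Several ingredients are classical, and we do not claim them. The construction of $L^\mu$ for finite $\mu$ combines the extension theorem of Smiley and Horn--Tarski \cite{Smi44}, \cite{HT48} with the metric completion of a Boolean algebra, for which see \cite{Fre02} and \cite{CP02}. The observation that makes this work for locales is that the resulting lattice homomorphism is automatically a frame homomorphism. The idea of obtaining the measure on $\SL(L)$ by pushforward from a measurable locale is Lehner's. Placing infinite mass outside of the locally finite part of a valuation is a device used for Borel extensions in \cite{BGJL19}. The construction of $L_{\Bor}$ is modelled on Kakutani's representation of abstract $L$-spaces \cite{Kak41}.
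\end{remark}

\begin{remark}
The outer measures of Leroy and Simpson have one further property: they preserve suprema of increasing sequences of sublocales. This cannot be achieved on arbitrary locales (Example \ref{nosigma}), and we do not characterize the measures for which it holds. We use classical logic and the axiom of choice throughout.
\end{remark}

\section{Locales and measures}

In this section we fix notation and collect the standard facts that we need. Our references for locale theory are \cite{Joh82} and \cite{PP12}. All maps of locales are globally defined, and we identify an open with the open sublocale it determines.

\subsection{The locale of sublocales}

For a sublocale $S$ of $L$ we write $S^\perp$ for the corresponding open of $\SL(L)$, so that $S \mapsto S^\perp$ is an order-reversing bijection. The map $\can$ is defined by letting $\can^*(U)$ correspond to the closed complement of $U$.

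\begin{theorem}[\cite{PP12}, III.6 and IV.6] \label{dissolution}
Let $L$ be a locale.
\begin{enumerate}
\item The frame homomorphism $\can^*$ is injective. Each $\can^*(U)$ has the complement $U^\perp$, and every open of $\SL(L)$ is a supremum of opens of the form $\can^*(U) \wedge \neg \can^*(V)$.
\item If $f : M \rightarrow L$ is a map such that $f^*(U)$ is complemented for all $U$, then there is a unique $\bar f : M \rightarrow \SL(L)$ with $\can \circ \bar f = f$.
\item $\SL$ is a functor and $\can$ is natural. If $L$ is Boolean, then $\can$ is an isomorphism.
\end{enumerate}
\end{theorem}

From now on we regard $\Op(L)$ as a subframe of $\Op(\SL(L))$. For $U, V \in \Op(L)$ we call $U \setminus V = U \wedge \neg V \in \Op(\SL(L))$ a \emph{crescent}. The Boolean algebra generated by $\Op(L)$ inside $\Op(\SL(L))$ is denoted by $\Con(L)$, and its elements are called \emph{constructible}. A constructible element below $U \in \Op(L)$ is a finite disjoint join of crescents $V \setminus W$ with $W \leq V \leq U$.

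Recall that a locale is \emph{Boolean} if its frame is a Boolean algebra. This is the case iff $1$ is its only dense open. Every locale $M$ has a Boolean sublocale $M_{\neg\neg}$, and an open of $M$ restricts to $0$ on $M_{\neg\neg}$ iff it is $0$, and to $1$ iff it is dense \cite[III.8]{PP12}. A frame homomorphism between Boolean frames preserves complements, and hence all infima.

\begin{definition}
Let $f : B \rightarrow L$ be a map with $B$ Boolean. Put $\Sigma_0(f) = f^*(\Op(L))$, and let $\Sigma_{n+1}(f)$ be the set of suprema of elements $a \wedge \neg b$ with $a, b \in \Sigma_n(f)$. We call $f$ \emph{generating} if $\Sigma_0(f)$ generates $\Op(B)$ as a complete Boolean algebra.
\end{definition}

The sets $\Sigma_n(f)$ form an increasing sequence of subframes. If one of them is all of $\Op(B)$, then $f$ is generating.

\begin{lemma} \label{levels}
Let $f : B \rightarrow L$ be a map with $B$ Boolean.
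\begin{enumerate}
\item The map $f$ has a unique lift $f_n : B \rightarrow \SL^n(L)$, and the image of $f_n^*$ is $\Sigma_n(f)$. Thus $f_n$ is an embedding iff $\Sigma_n(f) = \Op(B)$.
\item For an open $e$ of $B$ we have $\Sigma_n(f|_e) = \{ s \wedge e ~|~ s \in \Sigma_n(f) \}$.
\item $\Sigma_2(f)$ is the set of suprema of elements $\neg t$ with $t \in \Sigma_1(f)$.
\item If $f$ is generating, $B'$ is Boolean and $g, h : B' \rightarrow B$ satisfy $fg = fh$, then $g = h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from Theorem \ref{dissolution} by induction, and (2) holds because $- \wedge e$ preserves suprema, meets and relative complements. For (3), every element of $\Sigma_2(f)$ is a supremum of elements $c \wedge \neg t$ with $c = f^*(U) \wedge \neg f^*(V)$ and $t \in \Sigma_1(f)$. We have $c \wedge \neg t = \neg(\neg c \vee t)$, and $\neg c \in \Sigma_1(f)$. For (4), the elements on which $g^*$ and $h^*$ agree form a complete Boolean subalgebra containing $\Sigma_0(f)$.
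\end{proof}

\subsection{Measures on Boolean algebras}

A \emph{valuation} on a distributive lattice with bottom element is a monotone function to $[0,\infty]$ that vanishes at $0$ and satisfies the modular law. The \emph{pushforward} of a measure $\mu$ along a map $f$ is $f_*\mu = \mu \circ f^*$. A locally finite measure $\beta$ on a Boolean locale is \emph{faithful} if $\beta(a) = 0$ implies $a = 0$. In this case, if $a \leq b$ and $\beta(a) = \beta(b) < \infty$, then $a = b$. By choosing a maximal disjoint family, one sees that a Boolean locale is measurable iff it is covered by opens that admit finite faithful measures, and that it is then a disjoint union of such opens.

\begin{theorem}[\cite{Smi44}, \cite{HT48}] \label{sht}
Let $C$ be a Boolean algebra generated by a sublattice $D$ that contains $0$ and $1$. Then every finite valuation on $D$ extends uniquely to a finitely additive function $C \rightarrow [0,\infty)$.
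\end{theorem}

A finitely additive function $m : C \rightarrow [0,\infty)$ defines the pseudometric $d(a,b) = m(a \sd b)$, where $\sd$ is the symmetric difference. The next lemma is well known, and we include the argument for convenience.

\begin{lemma} \label{completion}
\begin{enumerate}
\item Let $\beta$ be a finite faithful measure on a Boolean locale $B$. If $\sum_n d(a_n, a_{n+1}) < \infty$, then $a_n$ converges to $\bigvee_n \bigwedge_{k \geq n} a_k$. In particular the metric space $\Op(B)$ is complete.
\item Let $m : C \rightarrow [0,\infty)$ be finitely additive on a Boolean algebra $C$. The separated completion $\widehat C$ is a complete Boolean algebra, and $m$ extends to a finite faithful measure on it that induces its metric.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $a = \bigvee_n \bigwedge_{k \geq n} a_k$. Outside of $\bigvee_{k \geq n} (a_k \sd a_{k+1})$ all $a_k$ with $k \geq n$ agree, and hence agree with $a$. Therefore $d(a, a_n) \leq \sum_{k \geq n} d(a_k, a_{k+1})$. Every Cauchy sequence has a subsequence of this kind.

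(2) The Boolean operations and $m$ are uniformly continuous. They extend to $\widehat C$, where the Boolean identities, additivity and the formula $d(a,b) = m(a \sd b)$ continue to hold. In particular $m(a) = 0$ implies $a = 0$. Let $(a_i)$ be a directed family in $\widehat C$. For $a_i \leq a_j$ we have $d(a_i,a_j) = m(a_j) - m(a_i)$, so the family is a Cauchy net. Its limit $a$ is its supremum, because the order relation is closed, and $m(a) = \sup_i m(a_i)$.
\end{proof}

\begin{lemma} \label{automatic}
Let $\mu$ be a measure on a locale $M$, and let $\beta$ be a finite faithful measure on a Boolean locale $B$. A homomorphism of bounded lattices $h : \Op(M) \rightarrow \Op(B)$ with $\beta \circ h = \mu$ is a frame homomorphism.
\end{lemma}

\begin{proof}
For a directed family $(U_i)$ we have $\bigvee_i h(U_i) \leq h(\bigvee_i U_i)$, and both sides have the finite measure $\sup_i \mu(U_i)$. Hence they are equal.
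\end{proof}

\section{The measurable locale associated to a measure}

We now construct the measure algebra of a locally finite measure on an arbitrary locale. We first treat finite measures, and then reduce to this case by cutting $L$ into crescents.

\begin{definition}
Let $\mu$ be a measure on $L$. A \emph{model} of $\mu$ is a triple $(B,\beta,f)$, where $B$ is a Boolean locale, $\beta$ is a locally finite faithful measure on $B$, and $f : B \rightarrow L$ satisfies $f_*\beta = \mu$. A morphism of models is a measure-preserving map over $L$.
\end{definition}

\subsection{Finite measures}

\begin{proposition} \label{finitemodel}
A finite measure $\mu$ on a locale $L$ has a terminal model $(L^\mu, \hat\mu, p_\mu)$. Every open of $L^\mu$ is of the form
\begin{equation} \label{liminf}
\bigvee_n \bigwedge_{k \geq n} \bar p_\mu^*(c_k) \quad \text{ with } c_k \in \Con(L).
\end{equation}
In particular $\Sigma_2(p_\mu) = \Op(L^\mu)$.
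\end{proposition}

\begin{proof}
\emph{Construction:} By Theorem \ref{sht}, $\mu$ extends to a finitely additive function $m$ on $\Con(L)$. Let $\Op(L^\mu)$ be the completion of $\Con(L)$ given by Lemma \ref{completion}, with its measure $\hat\mu$, and let $q : \Con(L) \rightarrow \Op(L^\mu)$ be the canonical Boolean homomorphism. By Lemma \ref{automatic}, the restriction of $q$ to $\Op(L)$ is a frame homomorphism $p_\mu^*$. Thus $(L^\mu,\hat\mu,p_\mu)$ is a model. The Boolean homomorphisms $q$ and $\bar p_\mu^*$ agree on $\Op(L)$, and hence on $\Con(L)$.

\emph{Description of the opens:} The image of $q$ is dense, so \eqref{liminf} follows from Lemma \ref{completion}(1). The infimum appearing in \eqref{liminf} is the complement of $\bigvee_{k \geq n} q(\neg c_k) \in \Sigma_1(p_\mu)$. Hence $\Sigma_2(p_\mu) = \Op(L^\mu)$, and $p_\mu$ is generating.

\emph{Universal property:} Let $(B,\beta,f)$ be a model, and note that $\beta(1) = \mu(1)$ is finite. The restriction of $\beta \circ \bar f^*$ to $\Con(L)$ is finitely additive and extends $\mu$, so it equals $m$. Therefore $\bar f^* : \Con(L) \rightarrow \Op(B)$ preserves distances. Since $\Op(B)$ is a complete metric space, it extends to a Boolean homomorphism $g^* : \Op(L^\mu) \rightarrow \Op(B)$ with $\beta \circ g^* = \hat\mu$. This is a frame homomorphism by Lemma \ref{automatic}, and so defines a morphism of models $g : B \rightarrow L^\mu$. It is unique by Lemma \ref{levels}(4).
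\end{proof}

\subsection{Locally finite measures}

\begin{theorem} \label{universalmodel}
A locally finite measure $\mu$ on a locale $L$ has a terminal model $(L^\mu, \hat\mu, p_\mu)$. That is, for every model $(B,\beta,f)$ there is a unique measure-preserving map $g$ such that the triangle
\[\begin{tikzcd}
	B \\
	{L^\mu} & L
	\arrow["g"', dashed, from=1-1, to=2-1]
	\arrow["f", from=1-1, to=2-2]
	\arrow["{p_\mu}"', from=2-1, to=2-2]
\end{tikzcd}\]
commutes. Moreover:
\begin{enumerate}
\item $L^\mu = \coprod_i L^{\mu_i}$ for finite measures $\mu_i$ on $L$, and each summand belongs to $\Sigma_1(p_\mu)$.
\item $\Sigma_2(p_\mu) = \Op(L^\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a cover $(U_i)_{i < \kappa}$ of $L$ by opens of finite measure, indexed by an ordinal, and put $V_i = \bigvee_{j < i} U_j$ for $i \leq \kappa$. For any map $f : B \rightarrow L$ with $B$ Boolean, the opens
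$$ e_i(f) = f^*(U_i) \wedge \neg f^*(V_i)$$
are pairwise disjoint. By transfinite induction $\bigvee_{j<i} e_j(f) = f^*(V_i)$, so they form a partition of $B$. Define
$$ \mu_i(W) = \mu(W \wedge U_i) - \mu(W \wedge U_i \wedge V_i).$$
This is a finite measure on $L$. Indeed, take a model of the finite measure $\mu(- \wedge U_i)$, restrict it to the complement of the preimage of $V_i$, and push forward.

\emph{Construction:} Modularity gives $\mu(W \wedge V_{i+1}) = \mu(W \wedge V_i) + \mu_i(W)$. Using continuity at limit ordinals we obtain $\mu(W \wedge V_i) = \sum_{j<i} \mu_j(W)$ for all $i \leq \kappa$, and so $\mu = \sum_i \mu_i$. Therefore $L^\mu = \coprod_i L^{\mu_i}$, with the sum of the measures $\hat\mu_i$ and the induced map $p_\mu$, is a model of $\mu$.

\emph{Statements (1) and (2):} We have $\mu_i(U_i) = \mu_i(1)$ and $\mu_i(V_i) = 0$. By faithfulness this gives $L^{\mu_i} \leq e_i(p_\mu)$. Both families are partitions, so $L^{\mu_i} = e_i(p_\mu) \in \Sigma_1(p_\mu)$. By Proposition \ref{finitemodel} and Lemma \ref{levels}(2), every open of $L^{\mu_i}$ has the form $s \wedge e_i(p_\mu)$ with $s \in \Sigma_2(p_\mu)$. This gives (2).

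\emph{Universal property:} For a model $(B,\beta,f)$ of $\mu$ we have $\beta(f^*(W) \wedge e_i(f)) = \mu_i(W)$. Thus $e_i(f)$ is a model of $\mu_i$, and it maps to $L^{\mu_i}$. These maps assemble to a morphism of models $g$. It is unique by (2) and Lemma \ref{levels}(4).
\end{proof}

\begin{corollary} \label{recognition}
A model $(B,\beta,f)$ of a locally finite measure $\mu$ is terminal iff $f$ is generating.
\end{corollary}

\begin{proof}
Let $g : B \rightarrow L^\mu$ be the morphism of models. Since $g^*$ preserves the measure and $\hat\mu$ is faithful, $g^*$ is injective. Since $p_\mu$ is generating, the image of $g^*$ is the complete Boolean subalgebra generated by $\Sigma_0(f)$.
\end{proof}

\begin{example} \label{classicalexamples}
We recover the classical measure algebra in the following two cases.
\begin{itemize}
\item Let $\mu$ be a Radon measure on a Hausdorff space $X$. The measure algebra is a model of $\mu$, and each of its elements is a supremum of classes of compact sets \cite[Theorem 1.2]{Leh25}. Compact sets are closed, so this model is generating. Hence our $X^\mu$ agrees with the locale of the same name in \cite{Leh25}.
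\item Let $\nu$ be a finite Borel measure on a second countable space $X$. Every directed union of opens is the union of an increasing sequence of its members, so $\nu$ restricts to a measure on the locale $X$. The algebra of Borel sets modulo null sets is a model by Lemma \ref{automatic}. It is generating, and so it is $\Op(X^\nu)$.
\end{itemize}
\end{example}

\subsection{The range of the universal property}

For an arbitrary measure $\mu$ on $L$ we put
$$ F_\mu = \bigvee \{ U ~|~ \mu(U) < \infty \},$$
and we let $Z_\mu$ be the closed complement of $F_\mu$. The restriction of $\mu$ to $F_\mu$ is locally finite, and $\mu(U) = \infty$ whenever $U \not\leq F_\mu$.

\begin{theorem} \label{universalrange}
A measure $\mu$ on $L$ has a terminal model iff $\mu(U) = \mu(U \wedge F_\mu)$ for all $U$ and $Z_\mu$ carries no non-zero finite measure. If $L$ is a topological space, this happens iff $\mu$ is locally finite.
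\end{theorem}

\begin{proof}
Suppose first that $Z_\mu$ carries no non-zero finite measure. Then every model $(B,\beta,f)$ satisfies $f^*(F_\mu) = 1$, as otherwise we could push a non-zero open of finite measure in $\neg f^*(F_\mu)$ forward to $Z_\mu$. So if a model exists, then $\mu(U) = \mu(U \wedge F_\mu)$ for all $U$. Conversely, if this equation holds, the models of $\mu$ are exactly the models of its restriction to $F_\mu$, and Theorem \ref{universalmodel} provides a terminal one.

Now suppose that $\rho \neq 0$ is a finite measure on $Z_\mu$, and that $(T,\tau,f)$ is a terminal model of $\mu$. Put $W = (Z_\mu)^\rho$. Then $T \sqcup \coprod_{n \in \mathbb{N}} W$ is again a model of $\mu$, because the new summands contribute nothing to an open $U \leq F_\mu$ and all other opens already have infinite measure. Permuting the copies of $W$ gives automorphisms of this model. Hence its unique morphism to $T$ restricts to the same map $h : W \rightarrow T$ on every copy. It follows that $\tau(a) = \infty$ whenever $h^*(a) \neq 0$. This is impossible, since $W$ is non-empty and the opens of finite measure cover $T$.

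For the last statement, a non-empty closed subspace carries a Dirac measure.
\end{proof}

\section{Measures on the locale of sublocales}

In this section we prove Theorem \ref{intromain}. The source of all our extensions is the following construction. Call a measure-preserving map $f : (B,\beta) \rightarrow (L,\mu)$ a \emph{Boolean presentation} of $\mu$ if $B$ is Boolean. Here $\beta$ is an arbitrary measure. Then $\bar f_* \beta$ is an extension of $\mu$, which we call the \emph{induced} extension.

\subsection{Existence and uniqueness}

\begin{lemma} \label{formula}
Let $\nu$ be an extension of a measure $\mu$ on $L$, and let $S \leq F_\mu$ be an open of $\SL(L)$. Then
$$ \nu(S) = \sup \sum_{k=1}^n \big( \mu(V_k) - \mu(W_k) \big),$$
where the supremum runs over all finite families of opens $W_k \leq V_k$ of $L$ of finite measure such that the crescents $V_k \setminus W_k$ are pairwise disjoint and contained in $S$.
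\end{lemma}

\begin{proof}
The constructible elements $c \leq S$ that lie below some open of $L$ of finite measure form a directed family. Its supremum is $S$ by Theorem \ref{dissolution}(1). Each such $c$ is a finite disjoint join of crescents $V \setminus W$ with $W \leq V$ and $\mu(V) < \infty$, and $\nu(V \setminus W) = \mu(V) - \mu(W)$.
\end{proof}

Together with Theorem \ref{universalmodel}, this already shows that a locally finite measure has exactly one extension, namely $(\bar p_\mu)_* \hat\mu$, and gives a formula for it. We turn to the general case.

\begin{definition} \label{deftame}
A measure $\mu$ on $L$ is \emph{tame} if $\mu = \mu_0 + \infty_Z$, where $\mu_0$ is locally finite and $Z$ is a closed Boolean sublocale of $L$.
\end{definition}

Every measure can be written as
\begin{equation} \label{decomposition}
\mu = \mu(- \wedge F_\mu) + \infty_{Z_\mu}.
\end{equation}
Let $G_\mu \geq F_\mu$ be the supremum of all opens $U$ with $\mu(U \wedge F_\mu) < \infty$.

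\begin{lemma} \label{tamecriterion}
A measure $\mu$ is tame iff $G_\mu = 1$ and $Z_\mu$ is Boolean.
\end{lemma}

\begin{proof}
The condition is sufficient by \eqref{decomposition}. Conversely, let $\mu = \mu_0 + \infty_Z$ as in the definition, with $Z$ the complement of an open $E$. Then $\mu(U) < \infty$ iff $U \leq E$ and $\mu_0(U) < \infty$. As $\mu_0$ is locally finite, we get $F_\mu = E$ and $Z_\mu = Z$. Finally $\mu(U \wedge F_\mu) \leq \mu_0(U)$, so $G_\mu = 1$.
\end{proof}

\begin{theorem} \label{extensiontheorem}
Every measure $\mu$ on a locale $L$ has a largest extension $\tilde\mu$ to $\SL(L)$, and $\tilde\mu$ is invariant under measure-preserving automorphisms of $L$. The following are equivalent:
\begin{enumerate}
\item $\mu$ is tame.
\item $\tilde\mu$ is the only extension of $\mu$.
\item All Boolean presentations of $\mu$ induce the same extension.
\end{enumerate}
If these conditions hold, then $\tilde\mu$ is again tame. If $\mu$ is locally finite, then so is $\tilde\mu$.
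\end{theorem}

\begin{proof}
Write $F, Z, G$ for $F_\mu, Z_\mu, G_\mu$, and put $z = \neg F \in \Op(\SL(L))$. For $U \in \Op(L)$ we have $U \wedge z = 0$ iff $U \leq F$. Every extension $\nu$ satisfies
\begin{equation} \label{splitting}
\nu(S) = \nu(S \wedge F) + \nu(S \wedge z),
\end{equation}
and the first summand does not depend on $\nu$, by Lemma \ref{formula}. Let $B_0$ be the terminal model of the restriction of $\mu$ to $F$. Its measure pushes forward to $\mu(- \wedge F)$ on $L$, and to some measure $\nu_0$ on $\SL(L)$. Below we equip two further Boolean locales $B_+$ and $B_-$ with the measure that is infinite on all non-zero opens.

\emph{The largest extension:} Let $B_+ = z_{\neg\neg}$, with its map $B_+ \hookrightarrow \SL(L) \rightarrow L$. An open $S$ of $\SL(L)$ restricts to $0$ on $B_+$ iff $S \wedge z = 0$. By \eqref{decomposition}, $B_0 \sqcup B_+$ is a Boolean presentation of $\mu$. The induced extension $\tilde\mu$ is infinite on every non-zero $S \leq z$, so by \eqref{splitting} it is the largest extension. A measure-preserving automorphism of $L$ acts on the poset of extensions, and hence fixes $\tilde\mu$.

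\emph{(1) implies (2):} Let $\nu$ be an extension. By \eqref{splitting} it suffices to show that $\nu(S) = \infty$ for $0 \neq S \leq z$. The frame $\Op(Z) = \{ U \in \Op(L) ~|~ U \geq F \}$ is Boolean. So for each $V \in \Op(L)$ there is a $V' \in \Op(L)$ with $V \vee V' = 1$ and $V \wedge V' \leq F$, and then $\neg V \wedge z = V' \wedge z$. By Theorem \ref{dissolution}(1) it follows that
\begin{equation} \label{opensofz}
\text{every } S \leq z \text{ is of the form } U \wedge z \text{ with } U \in \Op(L).
\end{equation}
If $S \neq 0$, then $U \not\leq F$. Since $G = 1$, there is an open $U' \leq U$ with $U' \not\leq F$ and $\mu(U' \wedge F) < \infty$. Now
$$ \infty = \mu(U') = \mu(U' \wedge F) + \nu(U' \wedge z),$$
and therefore $\nu(S) \geq \nu(U' \wedge z) = \infty$.

\emph{(2) implies (3):} This is clear.

\emph{(3) implies (1):} Let $Y$ be the intersection of the sublocales $G$ and $Z$ of $L$, and let $B_- = Y_{\neg\neg}$. An open $U$ of $L$ restricts to $0$ on $B_-$ iff $U \wedge G \leq F$. We claim that $B_0 \sqcup B_-$ is a Boolean presentation of $\mu$. An open $U \leq F$ receives the value $\mu(U)$. If $U \not\leq F$, there are two cases:
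\begin{itemize}
\item If $U \wedge G \not\leq F$, then $B_-$ contributes $\infty$.
\item If $U \wedge G \leq F$, then $U \not\leq G$, and $B_0$ contributes $\mu(U \wedge F) = \infty$.
\end{itemize}
This proves the claim. Let $\nu_-$ be the induced extension, and suppose that $\mu$ is not tame. By Lemma \ref{tamecriterion} we can find an open $W$ of $L$ with $F \leq W \neq 1$ that restricts to $1$ on $B_-$. Indeed, if $G \neq 1$ take $W = G$, and if $G = 1$ take for $W$ a proper dense open of the non-Boolean locale $Y = Z$. Then $\nu_-(\neg W) = 0$. But $0 \neq \neg W \leq z$, so $\tilde\mu(\neg W) = \infty$. Hence (3) fails.

\emph{The last statements:} An extension of a locally finite measure is locally finite, since a cover of $L$ is also a cover of $\SL(L)$. We have $\tilde\mu = \nu_0 + \infty_z$, where $z$ is viewed as the closed complement of $F$ in $\SL(L)$. If $\mu$ is tame, then $\nu_0$ extends the locally finite measure $\mu(- \wedge F)$, and $z$ is Boolean by \eqref{opensofz}. So $\tilde\mu$ is tame.
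\end{proof}

\begin{example}
The sum of the Lebesgue measure on $\mathbb{R}$ and $\infty_{\{0\}}$ is tame, but not locally finite. The measure $dx/|x|$ on $\mathbb{R}$ is not tame, as $G_\mu = \mathbb{R} \setminus \{0\}$. Its extensions can give the origin any mass in $[0,\infty]$.
\end{example}

\subsection{Functoriality}

A \emph{lift} of $\SL$ to a full subcategory $\mathcal{C} \subset \MeasLoc$ is a choice of an extension for each object of $\mathcal{C}$, such that $\SL(f)$ is measure-preserving for each morphism $f$ of $\mathcal{C}$. Note that every measure on a Boolean locale is tame, by Theorem \ref{dissolution}(3) and Theorem \ref{extensiontheorem}.

\begin{theorem} \label{functoriality}
The functor $\SL$ has a unique lift to the full subcategory of tame measures, given by the endofunctor
$$ (L,\mu) \mapsto (\SL(L), \tilde\mu).$$
Conversely, if $\SL$ lifts to a full subcategory $\mathcal{C} \subset \MeasLoc$ that contains all Boolean locales with all their measures, then every object of $\mathcal{C}$ is tame.
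\end{theorem}

\begin{proof}
Let $f : (L,\mu) \rightarrow (L',\mu')$ be measure-preserving, with $\mu$ and $\mu'$ tame. By naturality of $\can$, the measure $\SL(f)_* \tilde\mu$ is an extension of $\mu'$. By Theorem \ref{extensiontheorem} it equals $\tilde\mu'$.

For the converse, let $\nu$ be the chosen extension for an object $(L,\mu)$ of $\mathcal{C}$, and let $f : (B,\beta) \rightarrow (L,\mu)$ be a Boolean presentation. Under the isomorphism $\can : \SL(B) \cong B$, the chosen extension of $\beta$ is $\beta$, and $\SL(f)$ is $\bar f$. Hence $\nu = \bar f_* \beta$. Thus all Boolean presentations induce the same extension, and $\mu$ is tame.
\end{proof}

In particular, a tame measure extends uniquely and functorially to every iterate $\SL^n(L)$. For a Radon measure on a Hausdorff space, $\tilde\mu$ is by uniqueness the measure constructed in \cite{Leh25}. For Radon valuations that are not tame, see Remark \ref{radonvaluations}.

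\begin{example}
The obstruction to functoriality is already present on the real line. Give $\mathbb{Q}$ and $\mathbb{Q} + \sqrt{2}$ the discrete topology and the counting measure. Both inclusions into $\mathbb{R}$ push this measure forward to $\infty_{\mathbb{R}}$. The induced extensions give the origin the masses $1$ and $0$.
\end{example}

\subsection{The valuation on the coframe of sublocales}

We translate back to the setting of Leroy and Simpson. For a locally finite measure $\mu$ on $L$ and a sublocale $S$, put
$$ \varphi(S) = \neg \bar p_\mu^*(S^\perp) \in \Op(L^\mu) \quad \text{ and } \quad \mu^*(S) = \hat\mu(\varphi(S)).$$
Then $\varphi$ is a homomorphism of bounded lattices with $\varphi(U) = p_\mu^*(U)$ for $U$ open. Hence $\mu^*$ is a valuation on $\Sl(L)$ that extends $\mu$.

\begin{corollary}
Let $\mu$ be a finite measure on any locale $L$. Then $\mu^*$ is the unique valuation on $\Sl(L)$ that extends $\mu$ and preserves infima of downward directed families.
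\end{corollary}

\begin{proof}
The equation $\nu(S^\perp) = \mu(1) - m(S)$ gives a bijection between such valuations $m$ and extensions $\nu$ of $\mu$. Under this bijection $\mu^*$ corresponds to $\tilde\mu$.
\end{proof}

Let $m$ be a finite valuation on a distributive lattice $D$ with bottom element. The \emph{inner locale} of $(D,m)$, defined in \cite[Section 4.3]{Leh25}, has as its opens the ideals $I \subset D$ with the following property: if $m(S) = \sup_{T \in I} m(S \wedge T)$, then $S \in I$. The next statement is the analogue for arbitrary locales of \cite[Theorem 1.2]{Leh25}.

\begin{proposition} \label{sitepresentation}
Let $\mu$ be a locally finite measure on $L$, and let $D$ be the lattice of sublocales $S$ with $\mu^*(S) < \infty$. Then $L^\mu$ is the inner locale of $(D,\mu^*)$.
\end{proposition}

\begin{proof}
For an open $a$ of $L^\mu$ put $I_a = \{ S \in D ~|~ \varphi(S) \leq a \}$. This is an ideal, and it has the required property because $\hat\mu$ is faithful. The image of $\varphi$ is $\{ \neg t ~|~ t \in \Sigma_1(p_\mu) \}$. By Theorem \ref{universalmodel}(2) and Lemma \ref{levels}(3), $a$ is a supremum of elements $\varphi(S)$. After intersecting with opens of finite measure we may take $S \in D$, so that $a = \bigvee_{S \in I_a} \varphi(S)$.

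Conversely, let $I$ be an open of the inner locale and $a = \bigvee_{T \in I} \varphi(T)$. Clearly $I \subset I_a$. If $S \in I_a$, then $\varphi(S)$ is the directed supremum of the elements $\varphi(S \wedge T)$ for $T \in I$. Hence $\mu^*(S) = \sup_{T \in I} \mu^*(S \wedge T)$, and $S \in I$. Thus $a \mapsto I_a$ is an isomorphism of posets.
\end{proof}

\section{The Borel locale}

We now glue the locales $L^\mu$ together. For finite measures $\mu, \nu$ on $L$, write $\mu \preceq \nu$ if there is a map $L^\mu \rightarrow L^\nu$ over $L$. The map is not required to preserve the measure.

\begin{lemma} \label{transition}
A map $j : L^\mu \rightarrow L^\nu$ over $L$ is unique if it exists, and it is an open embedding. We have $\mu \preceq \mu + \nu$ and $\nu \preceq \mu + \nu$, so the preorder $\preceq$ is directed.
\end{lemma}

\begin{proof}
Uniqueness holds because $p_\nu$ is generating. The image of $j^*$ is a complete Boolean subalgebra containing $\Sigma_0(p_\mu)$, so $j^*$ is surjective. If $k$ is the largest open with $j^*(k) = 0$, then $j^*$ identifies the opens below $\neg k$ with $\Op(L^\mu)$. Thus $j$ is an open embedding. Finally, $L^\mu \sqcup L^\nu$ is a model of $\mu + \nu$, and therefore maps to $L^{\mu+\nu}$.
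\end{proof}

\begin{definition}
The \emph{Borel locale} $L_{\Bor}$ of $L$ is the colimit of the locales $L^\mu$ over the directed set of finite measures on $L$. The maps $p_\mu$ induce a map $\varepsilon : L_{\Bor} \rightarrow L$.
\end{definition}

\begin{lemma}
The maps $L^\mu \rightarrow L_{\Bor}$ are open embeddings that cover $L_{\Bor}$, and $L_{\Bor}$ is measurable.
\end{lemma}

\begin{proof}
An open of $L_{\Bor}$ is a family of opens $a_\mu \in \Op(L^\mu)$ that is compatible with restriction. Such families form a complete Boolean algebra under componentwise operations. Let $a \in \Op(L^\mu)$. Given $\nu$, choose $\kappa \succeq \mu, \nu$, view $L^\mu$ and $L^\nu$ as opens of $L^\kappa$, and put $a_\nu = a \wedge L^\nu$. By Lemma \ref{transition} this does not depend on $\kappa$, and it defines a compatible family with $a_\mu = a$. So the projection to $\Op(L^\mu)$ is surjective, and as before it describes an open embedding. An open disjoint from all $L^\mu$ has all components zero, so these opens cover. Each of them admits a finite faithful measure.
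\end{proof}

\begin{theorem} \label{boreladjunction}
For every measurable locale $M$ and every locale $L$, composition with $\varepsilon$ is a bijection
$$ \mathrm{Map}(M, L_{\Bor}) \cong \mathrm{Map}(M, L).$$
Hence $L \mapsto L_{\Bor}$ is right adjoint to the inclusion $\MblLoc \hookrightarrow \Loc$.
\end{theorem}

\begin{proof}
\emph{Surjective:} Let $f : M \rightarrow L$ be a map, and write $M = \coprod_i M_i$ with finite faithful measures $\beta_i$ on $M_i$. Then $M_i$ is a model of the finite measure $\mu_i = (f|_{M_i})_* \beta_i$. The resulting maps $M_i \rightarrow L^{\mu_i} \subset L_{\Bor}$ assemble to a lift of $f$.

\emph{Injective:} Let $g, h : M \rightarrow L_{\Bor}$ satisfy $\varepsilon g = \varepsilon h$. The opens $g^*(L^\mu) \wedge h^*(L^\nu)$ cover $M$. On such an open both maps factor through $L^{\mu+\nu}$, and they agree there by Lemma \ref{levels}(4).
\end{proof}

\begin{corollary} \label{borelmeasures}
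The map $\varepsilon : L_{\Bor} \rightarrow L$ induces a bijection on points and a bijection on finite measures.
\end{corollary}

\begin{proof}
The first claim is the case $M = \mathrm{pt}$ of Theorem \ref{boreladjunction}. A finite measure $\mu$ on $L$ is the pushforward of the measure $\hat\mu(- \wedge L^\mu)$ on $L_{\Bor}$. Let $\beta$ be any finite measure on $L_{\Bor}$ with $\varepsilon_* \beta = \mu$. The supremum of all $\beta$-null opens is null, and its complement $b$ is a model of $\mu$. By Theorem \ref{boreladjunction}, the measure-preserving map $b \rightarrow L^\mu \subset L_{\Bor}$ is the inclusion of $b$. Hence $\beta = \hat\mu(- \wedge L^\mu)$.
\end{proof}

\begin{remark}
Under the duality of \cite{Pav22}, $L_{\Bor}$ corresponds to a commutative von Neumann algebra whose positive normal functionals are the finite measures on $L$. It thus plays for an arbitrary locale the role that the bidual $C(X)^{**}$ plays for a compact Hausdorff space $X$.
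\end{remark}

\begin{remark} \label{radonvaluations}
The functor in \cite[Theorem 1.7]{Leh25} is also defined on Radon valuations whose measure on opens is not tame. This is consistent with Theorem \ref{functoriality}, since the morphisms there must preserve a valuation on compact sets, which is finer information. The Borel locale records what is needed of this information. A Radon valuation on $X$ gives a Boolean presentation by a measurable locale, functorially for these morphisms \cite[Section 8.1]{Leh25}. By Theorem \ref{boreladjunction} the presentation lifts naturally to $X_{\Bor}$, and so equips $X_{\Bor}$ with a measure. Lehner's measure on $\SL(X)$ is its pushforward along the natural map $\bar\varepsilon : X_{\Bor} \rightarrow \SL(X)$.
\end{remark}

\section{Embeddings into iterated locales of sublocales}

By Lemma \ref{levels}, the Boolean locales $L^\mu$ and $L_{\Bor}$ map canonically to every $\SL^n(L)$. In this section we determine the first $n$ for which these maps are always embeddings.

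\subsection{Upper bounds}

A locale $L$ is \emph{fit} if every closed sublocale is an intersection of open sublocales. Equivalently, every $U \in \Op(L)$ is a supremum in $\Op(\SL(L))$ of elements $\neg V$ with $V \in \Op(L)$. Regular locales are fit \cite[Chapter V]{PP12}. For regular $L$, the next lemma is essentially due to Leroy \cite[Th\'eor\`eme 2]{Ler13}.

\begin{lemma} \label{fitlemma}
If $L$ is fit and $\mu$ is locally finite, then $\Sigma_1(p_\mu) = \Op(L^\mu)$.
\end{lemma}

\begin{proof}
By Theorem \ref{universalmodel}(1) and Lemma \ref{levels}(2) we may assume that $\mu$ is finite. Call the elements $\neg p_\mu^*(V)$ \emph{closed}. They lie in $\Sigma_1(p_\mu)$, and they are stable under finite suprema and arbitrary infima. Since $L$ is fit, every $p_\mu^*(U)$ is a directed supremum of closed elements. The same then holds for $\bar p_\mu^*(c)$ whenever $c$ is constructible.

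By \eqref{liminf} it suffices to treat an element $a = \bigwedge_{k \geq 1} a_k$ with $a_k = \bar p_\mu^*(c_k)$. Given $\delta > 0$, choose closed elements $z_k \leq a_k$ with $\hat\mu(a_k \wedge \neg z_k) < 2^{-k}\delta$. Then $z = \bigwedge_k z_k$ is closed, $z \leq a$, and $\hat\mu(a \wedge \neg z) < \delta$. By faithfulness, $a$ is the supremum of the closed elements below it.
\end{proof}

\begin{lemma} \label{onemore}
If $\Sigma_n(p_\mu) = \Op(L^\mu)$ for all finite measures $\mu$ on $L$, then $\Sigma_{n+1}(\varepsilon) = \Op(L_{\Bor})$.
\end{lemma}

\begin{proof}
Fix a finite measure $\mu$. For every finite measure $\nu$, the hypothesis and Lemma \ref{levels}(2) provide an $s_\nu \in \Sigma_n(\varepsilon)$ with
$$ s_\nu \wedge L^{\mu+\nu} = \neg L^\mu \wedge L^{\mu+\nu}.$$
Then $s = \bigvee_\nu s_\nu \in \Sigma_n(\varepsilon)$ is disjoint from $L^\mu$ and contains $\neg L^\mu \wedge L^\nu$ for all $\nu$. Hence $L^\mu = \neg s$. Again by hypothesis, every open below $L^\mu$ has the form $t \wedge \neg s$ with $t \in \Sigma_n(\varepsilon)$, and so lies in $\Sigma_{n+1}(\varepsilon)$. The claim follows because the opens $L^\mu$ cover $L_{\Bor}$.
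\end{proof}

\begin{theorem} \label{embeddingtheorem}
Let $L$ be a locale and $\mu$ a locally finite measure on $L$.
\begin{enumerate}
\item The maps $L^\mu \rightarrow \SL^2(L)$ and $L_{\Bor} \rightarrow \SL^3(L)$ are embeddings.
\item If $L$ is fit, the maps $L^\mu \rightarrow \SL(L)$ and $L_{\Bor} \rightarrow \SL^2(L)$ are embeddings.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{levels}(1), the statements about $L^\mu$ are Theorem \ref{universalmodel}(2) and Lemma \ref{fitlemma}. The statements about $L_{\Bor}$ then follow from Lemma \ref{onemore}.
\end{proof}

This gives a second description of the right adjoint. A Boolean sublocale is always of the form $(N^c)_{\neg\neg}$, where $N^c$ is the closed complement of the largest open $N$ that restricts to $0$ on it \cite[III.10.4]{PP12}. An open of $\SL^3(L)$ restricts to $0$ on $L_{\Bor}$ iff it does so on every $L^\mu$. We obtain the following.

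\begin{corollary}
Let $N$ be the largest open of $\SL^3(L)$ that is null for the extension of every finite measure on $L$. Then $L_{\Bor} \cong (N^c)_{\neg\neg}$.
\end{corollary}

\subsection{Coin tossing on the power set}

Let $P$ be the set of subsets of $\mathbb{N}$, with the topology that has as a basis the sets $\up E = \{ x ~|~ E \subset x \}$ for $E$ finite. This is a countable power of the Sierpinski space. Its opens are upward closed, and its Borel sets are those of the Cantor space $\{0,1\}^{\mathbb{N}}$. Let $\lambda$ be the fair coin tossing measure. By Example \ref{classicalexamples}, $\Op(P^\nu)$ is the usual measure algebra for every finite Borel measure $\nu$ on $P$. We will use two simple observations.
\begin{itemize}
\item Every crescent is a supremum of \emph{basic} crescents $\up E \setminus V$, with $E$ finite and $V$ open.
\item If a map $r : P \rightarrow P$ overwrites $k$ given coordinates by fixed values, then $r_*\lambda \leq 2^k \lambda$.
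\end{itemize}

\begin{proposition} \label{sharpone}
The map $P^\lambda \rightarrow \SL(P)$ is not an embedding.
\end{proposition}

\begin{proof}
Choose disjoint sets $I_n \subset \mathbb{N}$ with $|I_n| = n+1$ for $n \geq 1$, and let
$$ K = \{ x ~|~ x \cap I_n \neq \emptyset \text{ for all } n \}.$$
Then $\lambda(K) \geq 1 - \sum_n 2^{-n-1} = 1/2$. Let $c = \up E \setminus V$ be a basic crescent with $\lambda(c \setminus K) = 0$. Choose $n$ with $I_n \cap E = \emptyset$. Since $V$ is upward closed, the map $r(x) = x \setminus I_n$ sends $c$ into $c \setminus K$. Hence $\lambda(c) \leq 2^{n+1} \lambda(c \setminus K) = 0$. So the class of $K$ contains no non-zero element of $\Sigma_1(p_\lambda)$, and it does not belong to $\Sigma_1(p_\lambda)$.
\end{proof}

For the Borel locale we need more. The next lemma says that no family of crescents can separate a piece of $\lambda$ from all measures singular to $\lambda$.

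\begin{lemma} \label{singular}
Let $A \subset P$ be a Borel set with $\lambda(A) > 0$. Then there are an infinite set $J \subset \mathbb{N}$ and a finite Borel measure $\nu \neq 0$ concentrated on $\{ x ~|~ J \subset x \}$, such that $\nu(c) = 0$ for every basic crescent $c$ with $\lambda(A \cap c) = 0$.
\end{lemma}

\begin{proof}
Put $r_n(x) = x \cup \{n\}$. If $A_0$ depends on only finitely many coordinates, then $r_n^{-1}(A_0) = A_0$ for large $n$, and so $\lambda(A \sd r_n^{-1}(A)) \leq 3 \lambda(A \sd A_0)$. Since $A$ can be approximated by such sets, $\lambda(A \sd r_n^{-1}(A))$ tends to $0$. Choose $n_1 < n_2 < \cdots$ with
$$ \lambda(A \sd r_{n_k}^{-1}(A)) \leq 4^{-k} \lambda(A).$$
Let $J = \{ n_1, n_2, \ldots \}$, and define $R_k(x) = x \cup \{n_1, \ldots, n_k\}$ for $k \geq 0$ and $R_\infty(x) = x \cup J$. As $R_k = r_{n_k} \circ R_{k-1}$, we have
$$ \lambda\big( R_{k-1}^{-1}(A) \sd R_k^{-1}(A) \big) \leq 2^{k-1} \lambda(A \sd r_{n_k}^{-1}(A)) \leq 2^{-k-1} \lambda(A).$$
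Summing over $k \geq 1$ shows that $A' = \bigcap_{k \geq 0} R_k^{-1}(A)$ has measure at least $\lambda(A)/2$. Let $\nu$ be the pushforward along $R_\infty$ of the restriction of $\lambda$ to $A'$.

Let $c = \up E \setminus V$ be a basic crescent, and let $x \in A'$ satisfy $R_\infty(x) \in c$. Since $E$ is finite, we have $E \subset R_k(x)$ for some $k$. Since $V$ is upward closed and $R_k(x) \subset R_\infty(x)$, we have $R_k(x) \notin V$. Thus $R_k(x) \in A \cap c$. We conclude that
$$ \nu(c) \leq \sum_{k \geq 0} \lambda\big( R_k^{-1}(A \cap c) \big) \leq \sum_{k \geq 0} 2^k \lambda(A \cap c),$$
which vanishes if $\lambda(A \cap c) = 0$.
\end{proof}

\begin{proposition} \label{sharptwo}
The map $P_{\Bor} \rightarrow \SL^2(P)$ is not an embedding.
\end{proposition}

\begin{proof}
We show that the open $P^\lambda$ of $P_{\Bor}$ does not belong to $\Sigma_2(\varepsilon)$. Otherwise, by Lemma \ref{levels}(3), there is a family of basic crescents $c_i$ such that $t = \bigvee_i \bar\varepsilon^*(c_i)$ satisfies $0 \neq \neg t \leq P^\lambda$. Represent $\neg t$ by a Borel set $A$. Then $\lambda(A) > 0$, and $\lambda(A \cap c_i) = 0$ for all $i$. Let $J$ and $\nu$ be as in Lemma \ref{singular}. Since $\nu(c_i) = 0$ for all $i$, the open $P^\nu$ is disjoint from $t$. Hence $0 \neq P^\nu \leq \neg t \leq P^\lambda$.

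On the other hand, consider $w = \bigwedge_{n \in J} \varepsilon^*(\up \{n\})$. Its restriction to $P^\nu$, and likewise to $P^\lambda$, is the class of the set $\{ x ~|~ J \subset x\}$. This set has full measure for $\nu$ and is null for $\lambda$. So $P^\nu \leq w$ and $P^\lambda \wedge w = 0$, a contradiction.
\end{proof}

\begin{theorem} \label{sharpness}
None of the four exponents in Theorem \ref{embeddingtheorem} can be lowered, even for second countable spaces and probability measures.
\end{theorem}

\begin{proof}
For part (1) this is the content of Propositions \ref{sharpone} and \ref{sharptwo}. For part (2) take $X = [0,1]$ with the Lebesgue measure $\ell$. A nowhere dense closed set of positive measure is not equal to an open set up to null sets, so $X^\ell \rightarrow X$ is not an embedding. Next, a non-zero crescent of $X$ contains a point $x$. Hence every non-zero element of $\Sigma_1(\varepsilon)$ contains the non-zero open $X^{\delta_x}$ for some Dirac measure $\delta_x$. But $\varepsilon^*(X \setminus \{x\})$ contains $X^\ell$ and is disjoint from $X^{\delta_x}$. Therefore $X^\ell \notin \Sigma_1(\varepsilon)$, and $X_{\Bor} \rightarrow \SL(X)$ is not an embedding.
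\end{proof}

The same space shows that countable additivity in the sense of Leroy and Simpson has no counterpart for arbitrary locales.

\begin{example} \label{nosigma}
No valuation $m$ on $\Sl(P)$ that extends $\lambda$ preserves suprema of increasing sequences. To see this, let $E \subset \mathbb{N}$ be finite, and let $S_E$ be the intersection of the open sublocale $\up E$ with the closed complement of $V_E = \{ x ~|~ x \not\subset E \}$. Then $S_E$ contains the point $E$, and
$$m(S_E) = \lambda(\up E) - \lambda(\up E \cap V_E) = \lambda(\{E\}) = 0.$$
An open of $P$ is determined by the finite sets it contains, so the join of the countably many sublocales $S_E$ is all of $P$. Their finite joins are null, whereas $m(P) = 1$.
\end{example}

\begin{remark}
As with the embedding theorem, the defect disappears after one more application of $\SL$. For every locale $L$, the locale $\SL(L)$ is zero-dimensional, and hence regular. So for a finite measure $\mu$ on $L$, the theorem of Leroy \cite{Ler13} applies to $\tilde\mu$. It gives a valuation on all sublocales of $\SL(L)$ that preserves suprema of increasing sequences. The sublocales of $L$ appear among these as the closed sublocales of $\SL(L)$, and only their infinite joins are computed differently.
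\end{remark}

\end{document}
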